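\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ee}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\fin}{$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Convergence of the order-parameter model towards the Navier-Stokes-Korteweg system for discontinuous densities}
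\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Rohde's order-parameter approximation of the Navier-Stokes-Korteweg system in $\R^d$, $d\geq2$. Charve proved that it is globally well-posed, uniformly in the coupling constant $\al$, and converges to the Korteweg system, for small data in critical Besov spaces that force the density to be continuous. We remove all regularity assumptions on the density: it is enough that its fluctuation be small in $L^2\cap L^\infty$. We obtain global existence, uniqueness and convergence, with an error bounded for all times by an $L^2$ modulus of continuity of the data. For a droplet with a sharp interface, the error is exactly of order $\al^{-1/2}$.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the systems}

Diffuse interface models describe a liquid and its vapour by a single density $\rho$, and account for surface tension by a force that opposes rapid variations of $\rho$. If $u$ is the velocity, the local Korteweg system on $\R^d$, $d\geq 2$, is
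$$
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla P(\rho)=\kappa\rho\nabla\Delta\rho .
\end{cases}
\leqno{(NSK)}
$$
Here $\cA=\mu\Delta+(\lambda+\mu)\nabla\dv$, the constants $\mu$, $\nu=\lambda+2\mu$ and $\kappa$ are positive, and $P$ is smooth on $(0,\infty)$. We work near the state $(1,0)$ and assume $\gamma=P'(1)>0$.

To avoid the third order term in computations, Rohde \cite{Ro} coupled the density to an order parameter $c$:
$$
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla P(\rho)=\kappa\al^2\rho\nabla(c-\rho),\\
\Delta c+\al^2(\rho-c)=0 .
\end{cases}
\leqno{(NSOP_\al)}
$$
He constructed local smooth solutions and conjectured that $(NSK)$ is recovered as $\al\to\infty$. Building on \cite{DD,CH}, Charve confirmed this for small regular data.

\begin{thm}[\cite{C1}]\label{thC}
If $\rho_0-1$ is small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$ and $u_0$ is small in $\dot B^{d/2-1}_{2,1}$, then $(NSOP_\al)$ has a unique global solution, bounded in these spaces uniformly in $\al$. It converges to the solution of $(NSK)$. In the norms with $s$ fewer derivatives the error is $O(\al^{-s})$, for $0<s\leq1$ ($s<1$ if $d=2$).
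\end{thm}

A local in time version for large $\rho_0-1\in\dot B^{d/2}_{2,1}$ is proved in \cite{C2}. Relative energy methods give convergence towards a regular solution of $(NSK)$, see \cite{GLT} and, for weak solutions of a parabolic variant, \cite{CRW}. In all these results the limiting initial density is continuous. The same is true of the critical $L^p$ theory of $(NSK)$ in \cite{CDX}. Haspot \cite{Ha2} obtained local solutions of a Korteweg system for densities in $L^\infty$, with special density dependent viscosity and capillarity coefficients.

The simplest two-phase datum is however a density with a jump, and the two systems treat it very differently. The system $(NSOP_\al)$ transports the jump, as the compressible Navier-Stokes system does \cite{Ho1}, whereas for $(NSK)$ the jump has infinite capillary energy. We show that Rohde's conjecture nevertheless holds, globally in time, for small density fluctuations that have no regularity at all.

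Solutions are understood in the sense of distributions, with prescribed initial density $\rho_0=1+q_0$ and initial momentum $m_0$. For bounded $\rho$, the expression $\al^2\rho\nabla(c-\rho)$ means
\begin{equation}\label{force}
\al^2\Big(\rho\nabla c-\frac12\nabla\rho^2\Big)=\nabla\dv(c\nabla c)-\dv(\nabla c\otimes\nabla c)-\frac12\nabla\big(|\nabla c|^2+\al^2(c-\rho)^2\big).
\end{equation}
The right-hand side with $c=\rho$ defines $\rho\nabla\Delta\rho$.

\subsection{Statement of the results}

We fix any finite $p\geq 2d+4$, and set $\Lambda=(1-\Delta)^{1/2}$, $\ell(t)=\min(\sqrt t,1)$ and $m=\rho u$. We split $f=f^\flat+f^\sharp$, where $f^\flat=\chi(D)f$ and $\chi$ is a smooth cut-off supported in $B(0,2)$ and equal to $1$ on $B(0,1)$.

\begin{defi}
The hybrid space $\HH=\dot H^{d/2-1}+L^2$ has the norm $\|\min(1,|\xi|)^{d/2-1}\widehat f\|_{L^2}$, and $\BB=\HH\cap L^\infty$. For functions on $\R_+\times\R^d$ we set
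$$
\|(r,m)\|_E=\|(r,\Lambda^{-1}m)\|_{L^\infty\HH}+\|\nabla(r,\Lambda^{-1}m)\|_{L^2\HH}.
$$
\end{defi}

The second space is of the type used by Koch, Tataru and Lamm \cite{KT,KL}.

\begin{defi}
Let
$$
[f]_{a,\beta,R}=\sup_x\Big(\frac1{R^{d+2}}\int_0^{R^2}\!\!\int_{B(x,R)}\big|(t/R^2)^\beta f\big|^a\Big)^{1/a},\qquad
[f]_{a}=\sup_{t\geq1,\,x}\|f\|_{L^a((t,t+1)\times B(x,1))}.
$$
We define $\|f\|_X=\sup_{0<R\leq1}R\big([f]_{2,0,R}+[f]_{p,1/2,R}\big)+[f]_p$.
\end{defi}

\begin{thm}\label{thE}
There are $\eta_0,C>0$, depending only on $d,p,\mu,\lambda,\kappa,P$, with the following property. If
\begin{equation}\label{data}
\eta:=\|q_0\|_{\BB}+\|\Lambda^{-1}m_0\|_{\HH}+\|m_0\|_{B^{d/p-1}_{p,1}}\leq\eta_0,
\end{equation}
then for every $\al\geq1$ the system $(NSOP_\al)$ has a global solution $(\rho_\al,c_\al,u_\al)$ such that
\begin{equation}\label{bound}
\|\rho_\al-1\|_{L^\infty\BB}+\|(m_\al,\nabla c_\al)\|_X+\|(c_\al-1,m_\al)\|_E\leq C\eta,
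\end{equation}
\begin{equation}\label{decay}
\|(c_\al-\rho_\al)(t)\|_{L^\infty}\leq C\eta\,(\al\ell(t))^{-1/4}.
\end{equation}
For every $T>0$ it belongs to, and is unique in, the class
\begin{equation}\label{class}
\rho,\ 1/\rho\in L^\infty((0,T)\times\R^d),\qquad u\in L^2(0,T;L^\infty),\qquad\nabla u\in L^1_{loc}([0,T]\times\R^d).
\end{equation}
The system $(NSK)$ has a global solution $(\rho,u)$ satisfying \eqref{bound} with $c=\rho$. It is the only one for which the left-hand side is at most $C\eta_0$.
\end{thm}

The rate of convergence is governed by
$$
\omega(\al)=\big\|\min(1,\Lambda/\al)\,(q_0,\Lambda^{-1}m_0)\big\|_{\HH},
$$
which tends to $0$ as $\al\to\infty$ for all data satisfying \eqref{data}.

\begin{thm}\label{thR}
Under the assumption \eqref{data}, for all $\al\geq1$,
\begin{equation}\label{rate}
\|\rho_\al-\rho\|_{L^\infty\HH}+\|(c_\al-\rho,m_\al-m)\|_E\leq C\omega(\al).
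\end{equation}
Both $\rho_\al$ and $c_\al$ tend to $\rho$ uniformly on $[t_0,\infty)\times\R^d$ for every $t_0>0$. Moreover:
\begin{enumerate}
\item Let $0<s<1$. If $(q_0,\Lambda^{-1}m_0)^\sharp\in B^s_{2,\infty}$, the error in \eqref{rate} is $O(\al^{-s})$. Conversely, this rate forces $q_0^\sharp\in B^s_{2,\infty}$. If $(q_0,\Lambda^{-1}m_0)^\sharp\in H^1$, the error is $O(\al^{-1})$.
\item Let $m_0=0$ and $q_0=h\mathbf 1_{\cO}$, where $\cO$ is a nonempty smooth bounded open set and $h>0$ is small. There are $C_1,C_2>0$ such that, for large $\al$,
$$
C_1\al^{-1/2}\leq\|\rho_\al-\rho\|_{L^\infty\HH}\leq C_2\al^{-1/2}.
$$
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{data} holds if $q_0$ and $u_0$ are small in $L^2\cap L^\infty$. It also holds for the data of Theorem \ref{thC}, because $\dot B^{d/2}_{2,1}\subset L^\infty$ and $\dot B^{d/2-1}_{2,1}\subset\HH\cap B^{d/p-1}_{p,1}$. By uniqueness our solutions are then those of \cite{C1}. The lower bound on $p$ is no restriction on the data, since $B^{d/p-1}_{p,1}$ increases with $p$.
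\end{rem}

\begin{rem}
If $d=2$, then $\HH=L^2$ and the data of Theorem \ref{thC} belong to $H^1\times L^2$. For them we reach, for the density in $L^\infty(\R_+;L^2)$, the rate $\al^{-1}$ that is excluded there.
\end{rem}

\begin{rem}
We do not know how to remove the smallness of $\|q_0\|_{L^\infty}$. This norm is scale invariant, so bounds uniform in $\al$ on a fixed time interval would, after rescaling, be large data bounds on arbitrarily long intervals.
\end{rem}

\subsection{Outline of the paper}

Section 2 contains the proof of Theorem \ref{thE}. Above the length $1/\al$, we show that $(\nabla c,m)$ satisfies parabolic estimates in $X$, uniformly in $\al$. Below this length we use an effective velocity, as in \cite{Ho1,Ha1}. The two regimes are linked by a strongly damped transport equation for $\nu\log(\rho/c)+\al^{-2}\pa_tc$. This unknown is a version, localized at frequencies larger than $\al$, of the classical quantity $\nu\log\rho+\Delta^{-1}\dv m$ (see \cite{De}). The same equation yields the rate of convergence in Section 3. The appendix contains the tools from harmonic analysis and the facts on flows.

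\section{Proof of Theorem \ref{thE}}

\subsection{Reformulation of the system}

We drop the index $\al$ and put $\ee=1/\al$, $G=(1-\ee^2\Delta)^{-1}$, $\kappa_\ee=\kappa+\gamma\ee^2$, $D_t=\pa_t+u\cdot\nabla$ and
$$
q=\rho-1,\qquad r=c-1=Gq,\qquad w=\nabla r,\qquad z=c-\rho=\ee^2\dv w,\qquad y=z/\ee .
$$
The value $\ee=0$, with $z=y=0$, stands for $(NSK)$. Unless otherwise stated, constants do not depend on $\ee\in[0,1]$. By \eqref{force}, both systems read
$$
\begin{cases}
\pa_tr+G\dv m=0,\\
\pa_tm-\cA m+(\gamma-\kappa_\ee\Delta)\nabla r=\cD f+\dv g,\\
(r,m)|_{t=0}=(Gq_0,m_0),
\end{cases}
\leqno{(L_\ee)}
$$
where $\cD(f_1,f_2)=-\cA f_1+\kappa\nabla\dv f_2$ and, with $Q(q)=P(1+q)-P(1)-\gamma q$,
\begin{equation}\label{fg}
f=(qu,rw),\qquad g=-m\otimes u-\kappa w\otimes w-\Big(\frac\kappa2|w|^2+\frac\kappa2y^2+Q(q)\Big)I_d .
\end{equation}
Let $\cL=\pa_t-\Delta+1$, and let $|\cdot|_{C^\sigma}$ be the H\"older seminorm in $x$. We use the following auxiliary spaces.
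\begin{itemize}
\item $X_\ee$ is defined as $X$, with the supremum restricted to $R\geq\ee$.
\item $\|g\|_Y=\sup_{R\leq1}R^2([g]_{1,0,R}+[g]_{p/2,1,R})+[g]_{p/2}$. Thus $X\cdot X\subset Y$ and $L^\infty\subset X\cap Y$.
\item $F=F_0+L^2\HH$, where $F_0$ consists of the functions with spectrum in $B(0,2)$ and finite norm $\|f\|_{L^\infty\HH}+\|\nabla f\|_{L^2\HH}$. Note that $\|(r,\nabla r,m)\|_F\ls\|(r,m)\|_E$.
\item $\|\phi\|_W=\|\phi\|_{L^\infty\HH}+\|\nabla\phi\|_{L^2\HH}+\|\pa_t\phi^\sharp\|_{L^2H^{-1}}$.
\item $Z=L^2\HH+L^1\HH+Z_0$, where $\|g\|_{Z_0}=\|\Theta\|_{L^\infty L^2\cap L^2H^1}$ with $\cL\Theta=g$, $\Theta(0)=0$.
\end{itemize}
The product laws between them are given in Lemma \ref{lemprod}.

\subsection{Linear estimates}

\begin{prop}\label{proplin}
For $0\leq\ee\leq1$ and arbitrary $f,g$, the solution of $(L_\ee)$ satisfies
\begin{align}
\|(r,m)\|_E&\ls\|(q_0,\Lambda^{-1}m_0)\|_\HH+\|f\|_{L^2\HH}+\|g\|_Z,\label{linE}\\
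\|(m,w)\|_{X_\ee}&\ls\eta+\|f\|_X+\|g\|_Y+\|(r,m)\|_E,\label{linX}\\
\|r\|_{L^\infty}+\sup_t\ell(t)^{1/4}|r(t)|_{C^{1/4}}&\ls\eta+\|(m,w)\|_X+\|r\|_{L^\infty\HH}.\label{linr}
\end{align}
\end{prop}

\pf We write $k=|\xi|^2$, $\widehat G=(1+\ee^2k)^{-1}$, $b=\widehat Gk$ and $\Gamma=\gamma+\kappa_\ee k$. Note that $\widehat G\Gamma=\gamma+\kappa b$.

\emph{Proof of \eqref{linE}.} We allow a right-hand side $G\dv j$ in the first equation. The function $n=i\xi\cdot\widehat m/|\xi|$ satisfies
$$
\pa_t\widehat r+\widehat G|\xi|n=i\widehat G\,\xi\cdot\widehat j,\qquad
\pa_tn+\nu kn-\Gamma|\xi|\widehat r=O(k|\widehat f|+|\xi||\widehat g|),
$$
and the divergence free part of $m$ solves a heat equation. For small $\iota>0$, the quantity
$$
\mathcal E=\Gamma|\widehat r|^2/\widehat G+|\widehat m|^2-\iota|\xi|\operatorname{Re}(\widehat r\,\overline n)
$$
is comparable to the sum of its first two terms. As $\Gamma\approx1+k$, Young's inequality gives, for some $\iota'>0$,
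$$
\pa_t\mathcal E+\iota'k\big(\Gamma|\widehat r|^2+|\widehat m|^2\big)\ls\Gamma\big(|\widehat j|^2+|\widehat f|^2+|\widehat g|^2\big),\qquad
\mathcal E(0)\ls\Gamma|\widehat q_0|^2+|\widehat m_0|^2 .
$$
Dividing by $\Gamma$ and integrating, we obtain \eqref{linE} for $g\in L^2\HH$, with the additional term $\|j\|_{L^2\HH}$. The case $g\in L^1\HH$ follows from Duhamel's formula. If $g=\cL\Theta\in Z_0$, we apply the result to $(r,m-\dv\Theta)$. For this pair $j=-\dv\Theta$, and $\dv g$ is replaced by $\dv\Theta+(\cA-\Delta)\dv\Theta$.

\emph{Proof of \eqref{linX}.} Let $\bar w=\nabla e^{t(\Delta-1)}q_0$, and let $\bar m$ solve $\cL\bar m=\dv g$, $\bar m(0)=m_0$. Since $m_0\in B^{-1}_{\infty,1}\subset L^\infty+\dv L^\infty$, Lemma \ref{lemheat} gives $\|(\bar w,\bar m)\|_X\ls\eta+\|g\|_Y$. After a Laplace transform in time, with variable $s$, and a Fourier transform in space, the system becomes
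$$
sw-\widehat G\xi(\xi\cdot m)=S_0,\qquad(s+\mu k)m+(\nu-\mu)\xi(\xi\cdot m)+\Gamma w=S_1,
$$
with $S_0=\widehat G(s+k+1)\bar w$ and $S_1=(s+k+1)\bar m+\widehat{\cD f}$. The vector $S_0$ is parallel to $\xi$. With $\mathbf D=s^2+\nu ks+b\Gamma$, the solution is
\begin{equation}\label{symb}
w=\frac{(s+\nu k)S_0+\widehat G\xi(\xi\cdot S_1)}{\mathbf D},\qquad
m=\frac{S_1}{s+\mu k}-\frac{(\nu-\mu)s+\gamma+\kappa b}{(s+\mu k)\mathbf D}\,\xi(\xi\cdot S_1)-\frac{\Gamma S_0}{\mathbf D}.
\end{equation}
Suppose that $s=1+i\tau$, or that $s=i\tau$ and $k\geq1$. Taking the real part of $\mathbf D/s$, we get $|\mathbf D|\gtrsim|s|(1+k)$. If $|s|\gg1+k$, the term $s^2$ dominates in $\mathbf D$. Hence $|\mathbf D|\gtrsim|s|^2$ in all cases, and then $b\Gamma\ls|\mathbf D|$ by the triangle inequality. Since $b\leq k$, and $b\geq\frac12$ when $k\geq1$, we find
$$
|\mathbf D|\approx\varpi_1\varpi_2,\qquad\varpi_1=1+|\tau|+k,\qquad\varpi_2=1+|\tau|+b .
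$$
Say that a symbol has size $\varpi$ if each derivative $\pa_\tau^j\pa_\xi^l$ of it is $O(\varpi\langle\tau\rangle^{-j}\langle\xi\rangle^{-|l|})$. As $\ee\leq1$, the symbol $\widehat G$ has size $\widehat G$. Thus $\xi\otimes\xi$ and $\Gamma$ have size $\varpi_1$, while $s$, $\widehat G\,\xi\otimes\xi$ and $\widehat G(s+k+1)$ have size $\varpi_2$. The symbols $1/\mathbf D$ and $1/(s+\mu k)$ have sizes $1/(\varpi_1\varpi_2)$ and $1/\varpi_1$. Consequently the symbols of both maps $(\bar w,\bar m,f)\mapsto(w,m)$ and $(S_0,S_1)\mapsto(w,m)$ have size $1$, and Lemma \ref{lemmult} applies to them.

By causality, $(w,m)$ is unchanged on $(0,1)$ if $(\bar w,\bar m,f)$ is replaced by zero for $t>1$. Lemma \ref{lemmult} with $s=1+i\tau$ therefore bounds the terms $R=1$ of the norm. A scale $R\in[\ee,1]$ is reduced to this case by a parabolic dilation. The dilation replaces $\ee$, $\gamma$ and $s+k+1$ by $\ee/R$, $R^2\gamma$ and $s+k+R^2$, and the bounds above are uniform under this change.

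It remains to bound $[(m,w)]_p$. The low frequencies are bounded in $L^\infty$ by $\|(r,m)\|_E$. Take $\varphi(t)$ smooth, equal to $0$ for $t\leq\frac12$ and to $1$ for $t\geq1$. Then $\varphi(w,m)$ solves the same system on $\R^{1+d}$, with
$$
S_0=\varphi'w,\qquad S_1=\varphi'(m-\bar m)+\cL(\varphi\bar m)+\cD(\varphi f).
$$
The terms containing $\varphi'$ have already been estimated. We conclude by Lemma \ref{lemmult}, applied to \eqref{symb} multiplied by $1-\chi(\xi)$, with $s=i\tau$.

\emph{Proof of \eqref{linr}.} We have $\cL r=r^\flat+\dv(\Delta^{-1}w^\sharp-w-Gm)$. The operators $G$ and $\Delta^{-1}(1-\chi(D))$ have integrable kernels, so they are bounded on $X$. Lemma \ref{lemheat} applies. \fin

\subsection{Estimates at small scales}\label{secsmall}

In Sections \ref{secsmall} to \ref{secunif} we assume $\ee>0$ and consider a smooth solution, by which we mean $(q,u)\in C([0,T];H^{d+4})$. All norms are taken over $(0,T)$, functions being extended by zero when necessary. We set
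$$
\|z\|_*=\|z\|_{L^\infty\HH}+\ee^{-1}\|z\|_{L^2\HH},
$$
$$
N=\eta+\|q\|_{L^\infty}+\sup_t\min(\sqrt t,\ee)\|u(t)\|_{L^\infty}+\|(m,w,y)\|_X+\|(r,m)\|_E+\|z\|_*,
$$
and we suppose that $N\leq N_0$, where $N_0$ is a small constant. From $q=r-z$, $u=m-qu$ and Lemma \ref{lemprod},
\begin{equation}\label{basic}
\|(q,r)\|_{L^\infty\BB\cap F}+\|(m,u,w,y)\|_{X\cap F}\ls N .
\end{equation}

For the next two lemmas we use the \emph{inner variables}, in which $(\rho,u)$ is replaced by $(\rho,\ee u)(\ee^2t,\ee x)$. Then $G=(1-\Delta)^{-1}$, $\ell(t)\|u(t)\|_{L^\infty}\leq N$, and
\begin{equation}\label{inner}
\pa_tm+\dv(m\otimes u)-\cA u+\nabla\Pi(\rho)=\kappa\rho w,\qquad\Pi(\rho)=\ee^2(P(\rho)-P(1))+\frac\kappa2(\rho^2-1).
\end{equation}
Define
$$
v=u+\nu^{-1}\nabla G\Pi,\qquad\cB=\kappa\rho w-\nabla G\Pi,\qquad\cF=\nu\dv v-G\Pi .
$$
The equations take the form
\begin{equation}\label{eqv}
\rho D_tu=\cA v+\cB,\qquad-\nu D_t\log\rho=\nu\dv u=\cF+\Pi(\rho).
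\end{equation}
Given $t>0$, let $R=\ell(t)$, $I=(t-R^2/2,t)$, $I'=(t-3R^2/4,t)$, and
$$
\bar q(t)=\sup_{s\leq t}\|q(s)\|_{L^\infty},\qquad|f|_I=\sup_x\Big(R^{-d-2}\int_I\int_{B(x,R)}|f|^p\Big)^{1/p}.
$$

\begin{lem}\label{lemint}
In the inner variables,
$$
R^2|(\pa_tv,\nabla^2v)|_I+\|(v,R\nabla v)\|_{L^\infty(I\times\R^d)}\ls|u|_{I'}+\bar q(t).
$$
If $t\geq1$, the norm of $(u,w)$ in $W^{1,p}(I\times B(x,1))$ is $O(N)$, uniformly in $x$.
\end{lem}

\pf We have $\pa_t\Pi=-\dv(\Pi u)+(\Pi-\rho\Pi')\dv u$ and
$$
\pa_tv-\cA v=(1/\rho-1)\cA v+\cB/\rho-u\cdot\nabla u+\nu^{-1}\nabla G\pa_t\Pi .
$$
Let $\varphi$ be a time cut-off at scale $R^2$, equal to $1$ on $I$ and vanishing at the left end of $I'$. On $I'$ we have $|u|\ls1/R$. The kernel of $\nabla G$ is integrable, and $|\nabla^2Gf|_{I'}\ls R^{-1}\|f\|_{L^\infty}$. Lemma \ref{lemmult}, applied to the symbols of $(\pa_t,\nabla^2)(\pa_t-\cA)^{-1}$, gives
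$$
|(\pa_t,\nabla^2)(\varphi v)|_{I'}\ls N|\varphi\nabla^2v|_{I'}+R^{-1}|\varphi\nabla v|_{I'}+R^{-2}\big(|v|_{I'}+\bar q\big).
$$
The first term is absorbed, and so is the second after interpolation in $x$. Since $|v-u|\ls\bar q$, the parabolic Sobolev embedding gives the first claim. It also bounds $\nabla v$ in the parabolic H\"older space of exponent $\frac12$, because $p\geq2d+4$. The last claim follows from $u=v-\nu^{-1}\nabla G\Pi$, $w=\nabla Gq$ and the equations for $\Pi$ and $q$. \fin

\begin{lem}\label{lemlayer}
In the inner variables there is a function $A\geq0$, depending only on $m_0$ and vanishing if $m_0=0$, such that $\sum_{j\geq0}\sup_{[2^{-j-1},2^{-j}]}A\ls\eta$ and, for $t\leq1$,
\begin{equation}\label{layer}
\bar q(t)\ls\eta,\qquad\sqrt t\|u(t)\|_{L^\infty}+t\|\nabla v(t)\|_{L^\infty}\ls A(t)+\eta\sqrt t .
\end{equation}
\end{lem}

\pf Let $\beta=\frac12-\frac3{2p}$, $R=\sqrt t$ and
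$$
A(t)=R\Big(R^{-d-2}\int_0^{t}(s/t)^{\beta p}\|e^{s\cA}m_0\|_{L^p}^p\,ds\Big)^{1/p}.
$$
Let $A_j$ be the supremum of $s^{(1-d/p)/2}\|e^{s\cA}m_0\|_{L^p}$ over $[4^{-j-1},4^{-j}]$. This expression is scale invariant, so the heat characterization of Besov spaces \cite{BCD} gives $\sum_{j\geq0}A_j\ls\eta$. The bound on $A$ follows from
$$
A(t)\ls\sum_{2^{-j}\leq2R}A_j\,(2^{-j}/R)^{(d-1)/p}.
$$
We now apply Duhamel's formula to
$$
\pa_tm-\cA m=-\cA(qu)-\dv(m\otimes u)-\nabla\Pi+\kappa\rho w
$$
and estimate $[m]_{p,\beta,R}$. By Lemma \ref{lemmult}, the first source contributes $O(N[m]_{p,\beta,R})$. For the second, we use $|u(s)|\leq Ns^{-1/2}$ and the fact that $e^{\cA}$ has a Schwartz kernel. Its contribution at $(s,x)$ is thus bounded by
$$
CN\int_0^1\!\!\int_{\R^d}\frac{|m(\sigma s,x-\sqrt{(1-\sigma)s}\,x')|}{\sqrt{\sigma(1-\sigma)}\,\langle x'\rangle^{2d+1}}\,dx'd\sigma .
$$
By Minkowski's inequality this also contributes $O(N[m]_{p,\beta,R})$, since $\frac12+\beta+\frac1p<1$. The last two sources contribute $O(R\bar q)$. Therefore $[m]_{p,\beta,R}\ls A(t)/R+R\bar q(t)$, and Lemma \ref{lemint} gives
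$$
\sqrt t\|u(t)\|_{L^\infty}+t\|\nabla v(t)\|_{L^\infty}\ls A(t)+\sqrt t\,\bar q(t).
$$
By \eqref{eqv}, $\bar q(t)\ls\eta+\int_0^t(A(s)/s+\bar q(s)/\sqrt s)\,ds$. Gronwall's lemma ends the proof. \fin

\begin{rem}\label{remK}
The $L^p$ estimates in both proofs remain true if $B(x,R)$ is replaced by $\R^d$ and the source $\bar q$ by $R^{-d/p}\|q\|_{L^\infty L^p}$. Recall that $\BB\subset L^p$, and put $K(t)=\|\nabla^2v(t)\|_{L^p}+\|q(t)\|_{L^p}$. With constants depending on $\ee$, we find that $K$ is bounded in $L^p_{loc}(0,\infty)$ and that, for $t\leq1$,
$$
\Big(\frac1t\int_{t/2}^tK^p\Big)^{1/p}\leq C_\ee\, t^{-\frac32+\frac d{2p}}\big(A(t)+t^{\frac12-\frac d{2p}}\big).
$$
Hence $t\|\nabla v\|_{L^\infty}^2+(\sqrt tK)^{2p/(2p-d)}$ is bounded in $L^1_{loc}([0,\infty))$. This is only used for uniqueness.
\end{rem}

We return to the original variables and put $N_1=\|(m,w)\|_X$. Lemma \ref{lemlayer} shows that, on $(0,\ee^2)$,
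\begin{equation}\label{early}
\|q\|_{L^\infty}+\|\sqrt t\,(m,u,w,y)\|_{L^\infty}+\|(m,u,w,y)\|_{L^2L^\infty}\ls\eta .
\end{equation}
In particular $\|\mathbf 1_{t<\ee^2}(m,w,y)\|_X\ls\eta$. For $t\geq\ee^2$, the $L^p$ norm of the rescaled $(u,w)$ on the cylinders of Lemma \ref{lemint} is $O(N_1(\ee/\ell(t))^{1-(d+2)/p})$, and its $W^{1,p}$ norm is $O(N)$. The Morrey and Gagliardo-Nirenberg inequalities in $d+1$ variables give
\begin{equation}\label{late}
\ee^{3/2}|u(t)|_{C^{1/2}}\ls N,\qquad\ee\|(u,w)(t)\|_{L^\infty}\ls\sqrt{NN_1}\,\big(\ee/\ell(t)\big)^{1/4}\qquad(t\geq\ee^2).
\end{equation}

\subsection{Order parameter estimates}

Let $J=\min(1,\ee\Lambda)$. The presence of $J$ in the last estimate below is the source of the convergence rate.

\begin{prop}\label{propz}
If $N_0$ is small enough, then
\begin{gather}
\|y\|_X\ls\eta+N_1,\qquad\|z(t)\|_{L^\infty}\ls\big(\eta+\sqrt{NN_1}\big)\min\big(1,\ee/\ell(t)\big)^{1/4},\label{zX}\\
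\|z\|_*\ls\omega(\al)+\|J(r,m)\|_E.\label{zH}
\end{gather}
\end{prop}

\subsubsection{A damped transport equation}

Set
$$
\pi=\Pi(\rho)-\Pi(c),\qquad\theta=\ee^2\pa_tc=-\ee^2G\dv m,\qquad\zeta=\nu\log(\rho/c)+\theta .
$$
There are smooth functions $\Phi_0,\Phi_1$ of $(q,r)$, vanishing at the origin, such that
\begin{equation}\label{Phi}
\zeta=\theta+(\Phi_0-\nu)z,\qquad\pi=(\Phi_1-\kappa_\ee)z,\qquad\|(\Phi_0,\Phi_1)\|_{L^\infty\BB}\ls N .
\end{equation}
The momentum equation can be written
$$
\pa_tm+\dv(m\otimes u)-\cA u+\ee^{-2}\nabla\pi=-\big(P'(c)+\kappa\ee^{-2}z\big)w .
$$
As $-\ee^2\Delta G=1-G$, it implies
$$
D_t\theta=(1-G)(\nu\dv u-\ee^{-2}\pi)+G\dv\big((\ee^2P'(c)+\kappa z)w\big)+\cC,
$$
where $\cC=\ee^2\sum_{i,j}\big(\pa_i\pa_jG(u_im_j)-u_i\pa_i\pa_jGm_j\big)$. On the other hand,
$$
D_t\log(\rho/c)=-\dv u+(G\dv m-u\cdot w)/c .
$$
The term $\nu\dv u$ cancels in $D_t\zeta$. With $a_0=\kappa_\ee/\nu$, we arrive at
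\begin{equation}\label{eqzeta}
D_t\zeta+a_0\ee^{-2}\zeta=S,
\end{equation}
\begin{multline}\label{S}
S=\Big(\frac\nu c-a_0\Big)G\dv m-G\dv\big(\nu u+\kappa_\ee w-\ee^2P'(c)w-\kappa zw\big)\\
+\ee^{-2}\big(a_0\Phi_0z-(1-G)(\Phi_1z)\big)-\frac\nu c\,u\cdot w+\cC .
\end{multline}
The Jacobian of the flow of $u$ between any two times is a ratio of two values of $\rho$, so it lies in $[\frac13,3]$.

\subsubsection{Proof of \eqref{zX}}

By \eqref{early} we only need to consider $t\geq\ee^2$, and here we extend all functions by zero to $t<\ee^2$. The operators $G$ and $\ee\nabla G$ are bounded on $X$ and on $L^\infty$. By Lemma \ref{lemmult}, $\ee^2\nabla^2G$ is bounded on $X_\ee$, whose norm is that of $X$ for such functions. The kernel bound in Section \ref{secker} and \eqref{late} give
$$
\|\cC\|_{L^\infty_x}\ls\ee^{1/2}|u|_{C^{1/2}}\|m\|_{L^\infty_x}\ls\ee^{-1}N\|m\|_{L^\infty_x}.
$$
Using also $\ee|u|\leq N$, we obtain from \eqref{S}
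\begin{equation}\label{SX}
\ee\|S\|_X\ls N_1+N\|y\|_X,\qquad\ee^2\|S(t)\|_{L^\infty}\ls\ee\|(u,w)(t)\|_{L^\infty}+N\|z(t)\|_{L^\infty}.
\end{equation}
Let $T_\sigma S(t,x)$ be the value of $S$ at time $t-\sigma\ee^2$ on the trajectory through $(t,x)$. Since $\|\zeta(\ee^2)\|_{L^\infty}\ls\eta$, equation \eqref{eqzeta} gives
$$
|\zeta|\ls\eta e^{-a_0t/\ee^2}+\ee^2\int_0^\infty e^{-a_0\sigma}|T_\sigma S|\,d\sigma .
$$
If $t-\sigma\ee^2\geq\ee^2$, the trajectory moves by at most $\sigma\ee$, and $t\leq(1+\sigma)(t-\sigma\ee^2)$. Hence $\|T_\sigma S\|_X\ls(1+\sigma)^{d+2}\|S\|_X$. The same bound holds for the norm $\sup_t(\ell(t)/\ee)^{1/4}\|S(t)\|_{L^\infty}$. The function $\ee^{-1}e^{-a_0t/\ee^2}$ is bounded in $X$, and $|z|\ls|\zeta|+|\theta|$ by \eqref{Phi}. Thus \eqref{zX} follows from \eqref{SX} and \eqref{late}, after absorbing the terms $N\|y\|_X$ and $N\|z\|_{L^\infty}$. \fin

\subsubsection{Proof of \eqref{zH}}

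Let $\|S\|_\circ=\inf\{\|S_1\|_{L^1\HH}+\ee\|S_2\|_{L^2\HH}:S=S_1+S_2\}$. By \eqref{basic}, \eqref{early} and \eqref{late},
\begin{equation}\label{mult}
\|(m,u,w)(t)\|_\BB\ls n(t)+N/\ee\qquad\text{with }\|n\|_{L^2}\ls N .
\end{equation}
Since $\BB$ multiplies $\HH$, we have for $U\in\{m,u,w\}$ and any $V$
\begin{equation}\label{UV}
\|UV\|_{L^2\HH}\ls N\|V\|_*,\qquad\|UV\|_\circ\ls N\|V\|_{L^2\HH}.
\end{equation}

We first show that
\begin{equation}\label{zetaH}
\|\zeta\|_*\ls\|\zeta(0)\|_\HH+\|S\|_\circ .
\end{equation}
Let $\zeta_1$, with spectrum in $B(0,2)$, solve the ordinary differential equation
$$
\pa_t\zeta_1+a_0\ee^{-2}\zeta_1=(S-u\cdot\nabla\zeta_1)^\flat,\qquad\zeta_1(0)=\zeta(0)^\flat .
$$
Then $\zeta_2=\zeta-\zeta_1$ solves \eqref{eqzeta} with source $(S-u\cdot\nabla\zeta_1)^\sharp$. We estimate $\zeta_1$ in $\HH$, and $\zeta_2$ in $L^2$ along the flow. Young's inequality in time and \eqref{UV} give
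$$
\|\zeta_1\|_*+\|\zeta_2\|_*\ls\|\zeta(0)\|_\HH+\|S\|_\circ+N\|\zeta_1\|_*,
$$
which proves \eqref{zetaH}.

Put $\Omega=\|J(r,m)\|_E$, $J_0=\min(1,\ee|D|)$ and $\delta_hf=f(\cdot+h)-f$. By Plancherel's theorem,
\begin{equation}\label{diff}
\|J_0f\|_\HH^2\approx\ee^{-d}\int_{|h|\leq\ee}\|\delta_hf\|_\HH^2\,dh .
\end{equation}
Comparing symbols and using $\pa_tr=-G\dv m$, we get for $|h|\leq\ee$
$$
\|\theta\|_*+\|(J_0m,\delta_hm,Jw)\|_{L^2\HH}+\|\delta_hr\|_W+\|\ee Gw\|_W\ls\Omega,\qquad\|\zeta(0)\|_\HH\ls\omega(\al).
$$
From $u=m-ru+zu$ we have $\delta_hu=\delta_hm-r(\cdot+h)\delta_hu-u\,\delta_hr+\delta_h(zu)$. Lemma \ref{lemprod}, \eqref{UV} and \eqref{diff} then give
$$
\|J_0u\|_{L^2\HH}\ls\sup_{|h|\leq\ee}\|\delta_hu\|_{L^2\HH}\ls\Omega',\qquad\Omega':=\Omega+N\|z\|_* .
$$
We now go through the terms of \eqref{S}. Multiplication by $1/c$ or $P'(c)$ is bounded on $\HH$, and the symbols of $\ee\nabla G$ and $\ee^2\nabla^2G$ are $O(J_0)$.
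\begin{itemize}
\item All the terms except the last two, multiplied by $\ee$, are $O(\Omega')$ in $L^2\HH$. For $zw$ we use \eqref{UV}.
\item By \eqref{UV} and Lemma \ref{lemprod},
$$\|u\cdot w\|_\circ\leq\|u\cdot(1-G)w\|_\circ+\|u\cdot\ee Gw\|_{L^2\HH}\ls N\Omega .$$
\item By \eqref{diff} and the product rule for $\delta_h$, we have at each time
$$\|\cC\|_\HH\ls\|(m,u)\|_\BB\|J_0(m,u)\|_\HH .$$
Hence $\|\cC\|_\circ\ls N\Omega'$ by \eqref{mult}.
\end{itemize}
Thus $\|S\|_\circ\ls\Omega'$. By \eqref{Phi} and \eqref{zetaH}, $\|z\|_*\ls\omega(\al)+\Omega+N\|z\|_*$, and \eqref{zH} follows. \fin

\subsection{Uniform estimates}\label{secunif}

By \eqref{basic} and Lemma \ref{lemprod}, the sources \eqref{fg} satisfy $\|f\|_{X\cap L^2\HH}+\|g\|_{Y\cap Z}\ls N^2$. Proposition \ref{proplin}, completed by \eqref{early} for the scales $R<\ee$, yields
$$
\|(r,m)\|_E+N_1+\|r\|_{L^\infty}\ls\eta+N^2 .
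$$
The other terms of $N$ are bounded by \eqref{early}, \eqref{late} and Proposition \ref{propz}. Altogether,
$$
N\ls\eta+N^2+\sqrt{N(\eta+N^2)} .
$$
If $N_0$ is small, $N\leq N_0$ therefore implies $N\leq C\eta$. For a smooth solution, $N$ is continuous in $T$ and its limit as $T\to0$ is $O(\eta)$. Hence, if $\eta_0$ is small,
\begin{equation}\label{unif}
N\leq C\eta\quad\text{as long as the smooth solution exists.}
\end{equation}

\subsection{Existence}\label{secex}

\emph{The Korteweg system.} Let $\ee=0$, and use the norm $\|r\|_{L^\infty}+\|(m,\nabla r)\|_X+\|(r,m)\|_E$. On a ball of small radius $N$, Lemma \ref{lemprod} shows that $u=\sum_{j\geq0}(-r)^jm$ is a Lipschitz function of $(r,m)$ with values in $X\cap F$. By the same lemma, $(r,m)\mapsto(f,g)$ is $CN$-Lipschitz with values in $(X\cap L^2\HH)\times(Y\cap Z)$. Proposition \ref{proplin} and the contraction principle give the last assertion of Theorem \ref{thE}.

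\emph{Smooth data.} In the rest of Section 2, $\ee>0$ is fixed, we use the inner variables, and constants may depend on $\ee$. System \eqref{inner} is the barotropic Navier-Stokes system with the force $\kappa\nabla Gq$, which is of order $-1$. Data in $H^\infty$ thus generate a local smooth solution by the classical theory. This solution is global. Indeed, by \eqref{unif} and Lemma \ref{lemint}, $\nabla v$ and $\cF$ are bounded in $C^{1/2}$ away from $t=0$. Hence $\|\nabla u\|_{L^\infty}\ls\log(2+|\rho|_{C^{1/2}})$, and the transport equation in \eqref{eqv} shows that $|\rho|_{C^{1/2}}$ grows at most like a double exponential. So $u$ remains Lipschitz. Since $q$ is small, the usual tame estimates give
$$
\frac d{dt}\|(q,u)\|_{H^{d+4}}^2\ls\big(1+\|u\|_{W^{1,\infty}}^2\big)\|(q,u)\|_{H^{d+4}}^2,
$$
which excludes blow-up.

\emph{General data.} We regularize $(q_0,m_0)$ by $\chi(D/n)-\chi(nD)$. This increases $\eta$, $\omega(\al)$ and $A$ at most by a fixed factor, and $\rho_{0,n}\to\rho_0$ almost everywhere. By Lemma \ref{lemint}, a subsequence of $(u_n,\cF_n)$ converges locally uniformly on $(0,\infty)\times\R^d$. By \eqref{layer}, the quantities $\|u_n\|_{L^\infty}^2$, $\|\cF_n\|_{L^\infty}$ and the log-Lipschitz norm of $u_n$ are dominated by a fixed function in $L^1_{loc}([0,\infty))$. The flows $\psi^n_t$ therefore converge locally uniformly to a flow of homeomorphisms $\psi_t$.

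The function $\sigma_n=\rho_n(t,\psi^n_t)$ solves $\nu\pa_t\log\sigma_n+\Pi(\sigma_n)=-\cF_n(t,\psi^n_t)$. So it converges, for almost every $x$ and all $t$, to some $\sigma$. For continuous $\Phi$ and $\varphi\in C_c(\R^d)$,
$$
\int\Phi(\rho_n)\varphi=\int\frac{\rho_{0,n}}{\sigma_n}\Phi(\sigma_n)\varphi(\psi^n_t)\longrightarrow\int\frac{\rho_0}\sigma\Phi(\sigma)\varphi(\psi_t).
$$
The choice $\Phi=1$ shows that $\psi_t$ maps $(\rho_0/\sigma)dx$ to $dx$. The limit is thus $\int\Phi(\rho)\varphi$ with $\rho=\sigma\circ\psi_t^{-1}$, and $\rho_n\to\rho$ strongly in $L^2_{loc}$. We can now pass to the limit in the equations. By lower semicontinuity, the limit satisfies \eqref{bound}, \eqref{decay}, \eqref{layer} and the bounds of Remark \ref{remK}. It belongs to the class \eqref{class}.

\subsection{Uniqueness}

For the compressible Navier-Stokes system with bounded density, uniqueness was first obtained under additional assumptions \cite{Ho2,DFP,DM}. See \cite{PV,U3} for recent results with nonlinear pressure laws. We need a statement for our system and our rough momenta. As in \cite{Ho2} and \cite{PV}, we compare the two solutions on corresponding particles.

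Let $(\rho',u')$ be a second solution in the class \eqref{class}, with flow $\psi'_t$ (see Section \ref{secker}). It is enough to show that the solutions agree for a short time, since the argument can be restarted at any time. A prime refers to the second solution, and $\delta v=v'-v$, and similarly for $\delta\rho$, $\delta\Pi$, $\delta\cB$. Let $\Xi=\psi_t\circ(\psi'_t)^{-1}$. This map sends $\rho'dx$ to $\rho\,dx$. We write $\widetilde f=f\circ\Xi$ and
$$
\Upsilon=\Xi-x,\qquad M=\rho'(u'-\widetilde u).
$$
We may assume $|\Upsilon|\leq1$. From \eqref{eqv},
\begin{equation}\label{eqM}
D'_t\Upsilon=-M/\rho',\qquad\pa_tM+\dv(M\otimes u')=\cA\delta v+\delta\cB+\cR,\qquad\cR=\rho D_tu-\rho'\widetilde{D_tu}.
\end{equation}
With $\varpi=\langle x\rangle^{-d}$ and $\frac1a=\frac12+\frac1p$, define
$$
\|f\|_0=\|\varpi f\|_{L^2},\qquad\|f\|_{-1}=\|(1-\cA)^{-1/2}(\varpi f)\|_{L^2},\qquad\Sigma=\|\varpi(\rho'-\widetilde\rho)\|_{L^2+L^a}.
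$$
Conjugation by $\varpi$ does not affect the mapping properties of $G$. We have $\|\Upsilon(t)\|_0^2\ls t\int_0^t\|M\|_0^2$.

\emph{The sources.} We use the classical inequality $|\widetilde\varphi-\varphi|\ls|\Upsilon|(\varphi^*+\varphi^*\circ\Xi)$, where $\varphi^*$ is the local maximal function of $|\nabla\varphi|$. For a test function $\varphi$ and a smooth $\Phi$,
$$
\int\cR\cdot\varphi=\int\rho'\widetilde{D_tu}\cdot(\widetilde\varphi-\varphi),\qquad
\int\big(\rho'\Phi(\rho')-\rho\Phi(\rho)\big)\varphi=\int\rho'\big(\Phi(\rho')\varphi-\Phi(\widetilde\rho)\widetilde\varphi\big).
$$
We have $\|(D_tu,\nabla\cF)\|_{L^p}\ls K$ and $H^1\subset L^{a'}$. Also, $w$ multiplies $H^{-1}$ because $w\in W^{1,p}$. Therefore
\begin{equation}\label{src1}
\|\varpi\cR\|_{W^{-1,a}}+\|\varpi(\widetilde\cF-\cF)\|_{L^a}\ls K\|\Upsilon\|_0,\qquad\|(\delta\rho,\delta\Pi,\delta\cB)\|_{-1}\ls\|\Upsilon\|_0+\Sigma .
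\end{equation}
Since $\nabla G\Pi$ is log-Lipschitz, we have for every $L\geq1$, with constants independent of $L$,
\begin{equation}\label{src2}
\|\widetilde u-u\|_0\ls(\|\nabla v\|_{L^\infty}+L)\|\Upsilon\|_0+e^{-L/2},\qquad
\|\delta v-M/\rho'\|_0\ls\|\widetilde u-u\|_0+\|\Upsilon\|_0+\Sigma .
\end{equation}

\emph{The momentum.} By Remark \ref{remK}, the function
$$
K_1=1+\|u'\|_{L^\infty}^2+t\|\nabla v\|_{L^\infty}^2+(\sqrt tK)^{2p/(2p-d)}
$$
is integrable. As $\|\varphi\|_{W^{1,a'}}\ls\|\varphi\|_{H^1}^{1-d/p}\|\varphi\|_{H^2}^{d/p}$, we deduce from \eqref{eqM} and \eqref{src1} that $\pa_t(\varpi M)\in L^1H^{-1}+L^2H^{-2}$. Also $\varpi M\in L^2L^2$. So $\varpi M$ is continuous in $H^{-1}$ and satisfies the energy identity in this space. Moreover $M(0)=0$. Indeed, $m'-m$ tends to $0$ in distributions as $t\to0$, and so does $\rho'\widetilde u-m$, because $|u|\ls t^{-1/2}$ and $\|\Upsilon\|_{L^\infty}=o(\sqrt t)$.

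We test \eqref{eqM} against $\varpi(1-\cA)^{-1}(\varpi M)$. The part $\cA(M/\rho')$ of $\cA\delta v$ produces the dissipation $\int\varpi^2|M|^2/\rho'$, up to $O(\|M\|_0\|M\|_{-1})$. For some $\iota>0$ we get
\begin{multline}\label{enM}
\frac d{dt}\|M\|_{-1}^2+\iota\|M\|_0^2\ls K_1\|M\|_{-1}^2+\|\widetilde u-u\|_0^2+\|\Upsilon\|_0^2+\Sigma^2\\
+K\|\Upsilon\|_0\|M\|_{-1}^{1-d/p}\|M\|_0^{d/p}.
\end{multline}
Let $\cY(t)=\sup_{[0,t]}\big(\|M\|_{-1}^2+L\|\Upsilon\|_0^2\big)+\int_0^t\|M\|_0^2$. Then $\|\Upsilon\|_0^2\ls\min(t,1/L)\cY$, so
\begin{equation}\label{src3}
\|\widetilde u-u\|_0^2\ls(K_1+L)\cY+e^{-L}.
\end{equation}
By Young's inequality, the last term of \eqref{enM} is bounded by a small multiple of $\|M\|_0^2$ plus $CK_1\cY$.

\emph{The density.} Let $\zeta'=\nu\log(\rho'/\widetilde\rho)-G\dv M$. By \eqref{eqv} and \eqref{eqM},
$$
D'_t\zeta'=\Pi(\widetilde\rho)-\Pi(\rho')+\widetilde\cF-\cF+G\delta\Pi-G\dv(\nu\delta v+\delta\cB+\cR)+\sum_{i,j}[\pa_i\pa_jG,u'_i]M_j .
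$$
We integrate along $\psi'_t$, which is allowed since $G\dv M\in W^{1,1}_{loc}$ in $(t,x)$. By \eqref{src1} and \eqref{src2},
$$
\Sigma(t)\ls\|M(t)\|_{-1}+\int_0^t\Big(\Sigma+(1+K)\|\Upsilon\|_0+\|\widetilde u-u\|_0+(1+\|u'\|_{L^\infty})\|M\|_0\Big).
$$
Gronwall's lemma gives $\Sigma(t)^2\ls\cY(t)+\int_0^t\|\widetilde u-u\|_0^2$.

\emph{Conclusion.} By \eqref{eqM}, $L\|\Upsilon(t)\|_0^2\ls\int_0^t(\|M\|_0^2+L\cY)$. We integrate \eqref{enM}, use \eqref{src3} and the bound on $\Sigma$, and add a small multiple of this inequality. The result is
$$
\cY(t)\ls e^{-L}+\int_0^t(K_1+L)\cY,\qquad\text{hence}\qquad\cY(t)\leq Ce^{(Ct-1)L}.
$$
Letting $L\to\infty$, we find $M=\Upsilon=0$ for $t<1/C$. Then $\Xi$ is the identity, $\rho'=\rho$ and $u'=u$. Theorem \ref{thE} is proved. \fin

\section{Rate of convergence (Theorem \ref{thR})}

\subsection{The upper bound}

We are back in the original variables. An upper index $0$ refers to a solution of $(NSK)$ given by Theorem \ref{thE}. Let $(r,m)$ be either another such solution, in which case $z=0$, or a smooth solution with $\ee>0$ satisfying \eqref{unif}. Put $\delta r=r-q^0$, $\delta m=m-m^0$, and so on. Then
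$$
\delta u=\delta m-\delta(qu),\qquad\delta(qu)=r\,\delta u+u^0\delta r-zu,\qquad\delta(rw)=r\,\delta w+w^0\delta r .
$$
The difference $\delta g$ is a sum of products of an element of $X\cap F$ of size $O(\eta_0)$ by one of $\delta m$, $\delta u$, $\delta w$, $y$, $\delta r-z$. Lemma \ref{lemprod} and \eqref{UV} first bound $\delta u$ in $F$, and then give
\begin{equation}\label{dfg}
\|\delta f\|_{L^2\HH}+\|\delta g\|_Z\ls\eta_0\big(\|(\delta r,\delta m)\|_E+\|\delta r\|_W+\|z\|_*\big).
\end{equation}

For two solutions of $(NSK)$ we have $\pa_t\delta r=-\dv\delta m$, so $\|\delta r\|_W\ls\|(\delta r,\delta m)\|_E$. By \eqref{linE} and \eqref{dfg},
\begin{equation}\label{stab}
\|(\delta r,\delta m)\|_E\ls\|(\delta q_0,\Lambda^{-1}\delta m_0)\|_\HH .
\end{equation}
We use this to compare $(q^0,m^0)$ with its translates by $|h|\leq\ee$ and with the zero solution. Since $J\approx J_0+\ee$, the equivalence \eqref{diff} yields
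\begin{equation}\label{modulus}
\|J(q^0,m^0)\|_E\ls\omega(\al).
\end{equation}

Now let $(r,m)$ be a smooth solution with $\ee>0$ and with the same data as $(q^0,m^0)$. Because $(\gamma-\kappa_\ee\Delta)G=\gamma-\kappa\Delta G$, the pair $(r-Gq^0,\delta m)$ solves $(L_\ee)$ with zero data and with the sources $\delta f-(0,(1-G)w^0)$ and $\delta g$. Moreover
$$
\pa_t\delta r=-\dv\big(G\delta m-(1-G)m^0\big).
$$
The symbol of $1-G$ is at most $J$. Put $\Omega_1=\|(\delta r,\delta m)\|_E$. From \eqref{modulus} and \eqref{zH},
$$
\|\delta r\|_W+\|z\|_*\ls\omega(\al)+\Omega_1 .
$$
Then \eqref{linE}, \eqref{dfg} and \eqref{modulus} give $\Omega_1\ls\omega(\al)+\eta_0\Omega_1$. As $q-q^0=\delta r-z$, this proves \eqref{rate} for smooth data. The general case follows from the approximation of Section \ref{secex} and from \eqref{stab}.

By \eqref{linr}, $c_\al-\rho$ is bounded in $C^{1/4}(\R^d)$, uniformly for $t\geq t_0$. By \eqref{rate}, it tends to $0$ in $L^2(B(x,1))$, uniformly in $(t,x)$. It therefore tends to $0$ uniformly on $[t_0,\infty)\times\R^d$, and so does $\rho_\al-\rho$ by \eqref{decay}.

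\subsection{Optimality}

The upper bounds in points 1 and 2 follow from a dyadic decomposition of $\omega(\al)$, since $\mathbf 1_\cO\in B^{1/2}_{2,\infty}$.

The densities are weakly continuous in time, so the $L^\infty\HH$ norms control every time, including $t=0$. With $\al=2^j$, the dyadic block $\Delta_jq_0$ satisfies
$$
\|\Delta_jq_0\|_{L^2}\ls\|(1-G)q_0\|_\HH\leq\|c_\al-\rho\|_{L^\infty\HH}.
$$
This proves the converse in point 1.

For the lower bound in point 2, we show that the jump of $\rho_\al$ survives until $\rho$ has become regular at scale $\ee$. Here $A=0$ and $\eta\leq C_\cO h$. By \eqref{layer} and \eqref{eqv}, $\|u_\al\|_{L^\infty}+\sqrt t\|\dv u_\al\|_{L^\infty}\ls\eta$ for $t\leq1$ in the inner variables. Hence there is $\tau>0$, independent of $\al$, such that at the original time $t=\tau\ee^2$,
$$
|\psi_t(x)-x|\leq\ee/2,\qquad|q_\al(t,\psi_t(x))-q_0(x)|\leq h/4 .
$$
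Thus $q_\al(t)$ omits the values in $(h/4,3h/4)$. Let $x_0\in\pa\cO$ and let $\ee$ be small. The ball $B(x_0,4\ee)$ contains a ball of radius $\ee$ on which $q_\al(t)\geq3h/4$, and another on which $q_\al(t)\leq h/4$.

If $q^0(t)-h/2$ has a constant sign on $B(x_0,4\ee)$, then $|q_\al-q^0|\geq h/4$ on one of these two balls. Otherwise it vanishes at some point of $B(x_0,4\ee)$. By \eqref{linr}, $|q^0(t)|_{C^{1/4}}\ls\eta(\sqrt\tau\ee)^{-1/4}$, so $|q_\al-q^0|\geq h/8$ on a ball of radius comparable to $\ee$ around that point. In both cases
$$
\int_{B(x_0,5\ee)}|(\rho_\al-\rho)(t)|^2\geq C_3h^2\ee^d
$$
with $C_3>0$ independent of $\al$. We sum over a number of order $\ee^{1-d}$ of disjoint such balls. The norm of $\HH$ controls the $L^2$ norm on a fixed bounded set, so $\|(\rho_\al-\rho)(t)\|_\HH\geq C_1\ee^{1/2}$. \fin

\section{Appendix}

\subsection{The Bessel kernel and flows}\label{secker}

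For $\ee>0$, $G$ is the convolution with a probability density $\ee^{-d}\phi(\cdot/\ee)$. One has $\nabla\phi\in L^1$ and $|\nabla^2\phi(x)|\ls|x|^{-d}e^{-|x|/2}$ for $x\neq0$. For $\ee=1$, the operator $\nabla G$ maps bounded functions to log-Lipschitz functions, and $\nabla^2G$ is a Calder\'on-Zygmund operator with
$$
\sup_x\|\nabla^2Gf\|_{L^p(B(x,1))}\ls\|f\|_{L^\infty},\qquad\|\nabla^2Gf\|_{L^\infty}\ls\log(2+|f|_{C^{1/2}})\quad\text{if }\|f\|_{L^\infty}\ls1 .
$$

We also use the DiPerna-Lions theory \cite{DiL} for nearly incompressible fields \cite{DL}. If $(\rho,u)$ is in the class \eqref{class} and solves the continuity equation, then $u$ has a flow $\psi_t$, defined and invertible almost everywhere, which maps $\rho_0dx$ to $\rho(t)dx$. Along almost every trajectory $D_t\log\rho=-\dv u$, and the chain rule holds for functions that are $W^{1,1}_{loc}$ in $(t,x)$. A change of time variable reduces these statements to the case of bounded $u$.

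\subsection{Multipliers and the heat equation}

\begin{lem}\label{lemmult}
Let $|\pa_\tau^j\pa_\xi^lM(\tau,\xi)|\leq C_{j,l}\langle\tau\rangle^{-j}\langle\xi\rangle^{-|l|}$ for all $j,l$. Let $1<a<\infty$ and $0\leq\beta<1-\frac1a$. Then the multiplier $M$ on $\R^{1+d}$ is bounded for each of the norms
$$
\big\||t|^\beta f\big\|_{L^a(\R^{1+d})},\qquad\sup_x\big\||t|^\beta f\big\|_{L^a(\R\times B(x,1))},\qquad\sup_{t,x}\|f\|_{L^a((t,t+1)\times B(x,1))}.
$$
\end{lem}

\pf By a theorem of Kurtz \cite{Ku}, Marcinkiewicz multipliers are bounded on $L^a$ with any weight that satisfies the $A_a$ condition on rectangles parallel to the axes. The weight $|t|^{a\beta}$ does, and this gives the first bound.

Let $\mathcal K$ be the kernel of $M$. For all $n$, the symbol of $x_i^n\mathcal K$ satisfies the same assumptions. Consider two unit cubes on which, after a translation, $x_i\geq L$ and $x_i'\leq-L$. We have
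$$
(x_i-x_i')^{-n}=\frac1{(n-1)!}\int_0^\infty\sigma^{n-1}e^{-\sigma x_i}e^{\sigma x_i'}\,d\sigma,
$$
so the operator has norm $O(L^{-n})$ from one cube to the other. Summing over the cubes gives the second bound. For the third, we take $\beta=0$ and argue in the same way in $t$ as well. \fin

The next lemma is a variant of the linear estimates of \cite{KT,KL}.

\begin{lem}\label{lemheat}
If $\cL\Theta=g+\dv j$ and $\Theta(0)=\Theta_0$, then
$$
\|\Theta\|_{L^\infty}+\sup_t\ell(t)^{1/4}|\Theta(t)|_{C^{1/4}}\ls\|\Theta_0\|_{L^\infty}+\|g\|_Y+\|j\|_X .
$$
If $j=0$, then $\|\nabla\Theta\|_X$ satisfies the same bound.
\end{lem}

\pf Normalize the right-hand side to $1$. Let $R=\ell(t)$ and split Duhamel's integral at $t-R^2/2$. On the earlier part, the kernel of $\cL^{-1}$ is smooth and rapidly decreasing at scale $R$. The means of $|g|$ and $|j|$ over the cylinders of size $R$ involved are $O(R^{-2})$ and $O(R^{-1})$. So this part is $O(1)$ and its gradient is $O(1/R)$. The same is true of the contribution of $\Theta_0$.

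On the later part we rescale to $R=1$ and use the $L^{p/2}$ and $L^p$ bounds. Since $p\geq2d+4$, the heat kernel is in $L^{(p/2)'}$ and its gradient is in $L^{p'}$ on $(0,1)\times\R^d$, with Gaussian tails. Their spatial increments of step $h$ are $O(|h|^{1/4})$ in these norms. H\"older's inequality gives the first claim.

If $j=0$, Young's inequality ($L^{p'}*L^{p/2}\subset L^p$) shows that the $L^p$ mean of $R\nabla\Theta$ over $(t-R^2/2,t)\times B(x,R)$ is $O(1)$. Averaging these bounds gives the $L^p$ terms of $\|\nabla\Theta\|_X$. For the $L^2$ term, we test the equation against $\Theta\varphi^2$, where $\varphi(x)$ is a cut-off at scale $R$:
$$
\int_0^{R^2}\!\!\int\varphi^2|\nabla\Theta|^2\ls R^d\|\Theta\|_{L^\infty}^2+\|\Theta\|_{L^\infty}\int_0^{R^2}\!\!\int\varphi^2|g|\ls R^d .\qquad\blacksquare
$$

\begin{lem}\label{lemtrace}
On any interval $(0,T)$, with constants independent of $T$,
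$$
\|U\phi\|_{L^2L^2}\ls\|U\|_X\big(\|\phi\|_{L^\infty L^2\cap L^2H^1}+\|\pa_t\phi\|_{L^2H^{-1}}\big),\qquad\|UV\|_{Z_0}\ls\|U\|_X\|V\|_{L^2L^2}.
$$
\end{lem}

\pf Extending $\phi$ by a solution of $\cL\phi=0$, we may take $T=\infty$. Cover $\R_+\times\R^d$, with bounded overlap, by cylinders of size $R\approx\ell(t)$. On each of them $\|U\|_{L^p}\ls R^{(d+2)/p-1}\|U\|_X$. Since $\frac{2p}{p-2}\leq2+\frac4d$, H\"older's inequality and the parabolic Sobolev inequality on each cylinder give, after summation,
$$
\|U\phi\|_{L^2L^2}\ls\|U\|_X\big(\|\phi/\ell\|_{L^2L^2}+\|\nabla\phi\|_{L^2L^2}+\|\pa_t\phi\|_{L^2H^{-1}}\big).
$$
If $\phi(0)=0$, Hardy's inequality at each frequency gives
$$\|t^{-1/2}\phi\|_{L^2L^2}^2\leq2\|\pa_t\phi\|_{L^2H^{-1}}\|\phi\|_{L^2H^1},$$
and we are done. It remains to treat $\phi=e^{t(\Delta-1)}\phi(0)$. For $t\geq1$ the argument on cylinders applies. For $t\leq1$, the measure $|U|^2dx\,dt$ is a parabolic Carleson measure, and we use Carleson's embedding theorem.

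The second inequality follows from the first by duality. One takes for $\phi$ the solution of the backward equation $\cL^*\phi\in L^2H^{-1}$ with final value in $L^2$. \fin

\subsection{Product laws}

Let $g$ have its spectrum in $B(0,2)$. Then $\|g\|_{L^\infty}\ls\|g\|_\HH$. We recall that $\dot H^{(d-1)/2}\cdot\dot H^{(d-1)/2}\subset\dot H^{d/2-1}$, see \cite{BCD}. Splitting $f=f^\flat+f^\sharp$, we obtain
\begin{equation}\label{prodlow}
\|fg\|_\HH\ls\|f\|_\HH\|g\|_\HH .
\end{equation}
For general $g$ we deduce $\|fg\|_\HH\ls\|f\|_\BB\|g\|_\HH$, since $fg^\sharp\in L^2$. If $\Phi$ is smooth with $\Phi(0)=0$ and $f$ is small in $L^\infty$, then $\|\Phi(f)\|_\HH\ls\|f\|_\HH$. Indeed $\Phi(f)=\Phi(f^\flat)+O(|f^\sharp|)$, and the usual composition estimate in $\dot H^{d/2-1}$ applies to $\Phi(f^\flat)$.

\begin{lem}\label{lemprod}
We have
\begin{gather*}
\|fV\|_{L^2\HH}\ls\|f\|_{L^\infty\BB\cap F}\|V\|_F,\qquad\|U\phi\|_{L^2\HH}\ls\|U\|_{X\cap F}\|\phi\|_W,\\
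\|UV\|_Z\ls\|U\|_{X\cap F}\|V\|_F .
\end{gather*}
If $\Phi$ is as above and $f$ is small in $L^\infty\BB\cap F$, then $\|\Phi(f)\|_{L^\infty\BB\cap F}\ls\|f\|_{L^\infty\BB\cap F}$.
\end{lem}

\pf By interpolation, $F_0\subset L^4\dot H^{(d-1)/2}$, so $F_0\cdot F_0\subset L^2\HH$. Together with \eqref{prodlow}, this gives $F\cdot F_0\subset L^2\HH$. The first inequality follows because $\BB$ multiplies $\HH$. For the second, $\phi^\flat\in F_0$, and Lemma \ref{lemtrace} applies to $\phi^\sharp$.

For the third, write $V=V_0+V_1$ with $V_0\in F_0$ and $V_1\in L^2\HH$. Then $UV_0\in L^2\HH$. By \eqref{prodlow}, $UV_1^\flat\in L^2\HH+L^1\HH$. By Lemma \ref{lemtrace}, $UV_1^\sharp\in Z_0$.

Finally, $\Phi(f)$ is the sum of a linear term and of quadratic terms multiplied by smooth functions of $f$. The quadratic terms belong to $L^2\HH$, and these functions multiply $\HH$. \fin

\end{document}
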